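\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\tr}{{}^t\!}

\begin{document}
\title[Numerical motives as representations]{Numerical motives as
representations of field automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rovinsky embedded the category of motives modulo numerical equivalence
into the category of graded admissible representations of the
automorphism group of an extension of algebraically closed fields of
characteristic zero. A short proof of his theorem is given. It includes
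the case of finite transcendence degree and the polarization.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix algebraically closed fields $k\subset F$ of characteristic zero.
Write $n$ for the transcendence degree of $F/k$, where
$1\le n\le\infty$, and put $G={\rm Aut}(F/k)$. For an intermediate field
$K$ put $U_K={\rm Aut}(F/K)$. The groups $U_K$ with $K$ finitely
generated over $k$ form a base of open subgroups of $G$.

By a {\sl motive} we mean an effective covariant motive $(X,\pi)$ over
$k$, with rational coefficients and modulo numerical equivalence. The
Lefschetz motive is denoted by $\LL$. A motive is a {\sl primitive
$q$-motive} if it is isomorphic to some $(X,\pi)$ with $\dim X=q$ and
receives no non-zero morphism from $Y\times\PP^1$ for any smooth
projective $Y$ of dimension $<q$. The remaining terms are recalled in
\S\ref{notation}.

We prove the following result, which is Theorem~1.1 of \cite{R}.

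\begin{theorem}[Rovinsky]\label{main}
\begin{enumerate}
\item For $n=\infty$, motives admit a fully faithful functor
${\mathbb B}^{\bullet}$ to graded semi-simple admissible $G$-modules of
finite length. Every motive has a decomposition
$M\cong\bigoplus_{i,j}M_{ij}\otimes\LL^{\otimes i}$ with $M_{ij}$ a
primitive $j$-motive, and the part of ${\mathbb B}^{\bullet}(M)$ of
degree $i$ is $\bigoplus_j\B^j(M_{ij})$, with $\B^j$ as in {\rm(2)}.
\item For all $n$ and all $q\ge0$, primitive $q$-motives admit a functor
$\B^q$ to semi-simple admissible $G$-modules of finite length and of
level $q$. It is fully faithful whenever $q\le n$.
\item Let $n<\infty$, and let $M$ be the maximal primitive $n$-submotive
of an irreducible smooth projective variety of dimension $n$. Then
$\B^n(M)$ has a non-degenerate symmetric $G$-equivariant bilinear form
with values in $\Q(\chi)$.

Assume that numerical and homological equivalence agree for
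$(n-1)$-cycles on smooth projective complex varieties of dimension $2n$,
as they do for $n\le2$. Then $(-1)^n$ times this form is positive
definite, and $\B^n$ takes every primitive $n$-motive to a polarizable
$G$-module.
\end{enumerate}
\end{theorem}

In \cite[\S3]{R} semi-simplicity is obtained from criteria in terms of
Hecke algebras, first for finite $n$ and then for $n=\infty$. The
primitive part of a variety is split off by a series of vanishing
statements for morphisms of Hecke modules. The functor is defined with
the help of weak factorization, and its invariants are computed by
equivariant resolution of singularities. The later accounts
\cite{R2,R3} quote the embedding from \cite{R}, and we know of no other
proof.

All of these steps can be avoided. For a motive $M$ with no summand
divisible by $\LL$, the associated module $\B(M)$ is the union of the
spaces $\Hom(T,M)$ over smooth projective $T$ with $k(T)\subset F$. A
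vector of $\B(M)$ is thus itself a morphism $v:T\to M$, and it induces a
homomorphism of $G$-modules
$$v_*:CH_0(T_F)\longrightarrow\B(M)$$
which sends the generic point to $v$. If $M$ is simple and $v\ne0$, then
$v$ splits by Jannsen's theorem, so $v_*$ is onto. The generic point
generates $CH_0(T_F)$, so $v$ generates $\B(M)$. This proves
irreducibility, for all $n$ at once. The same map $v_*$ computes the
invariants and gives fullness. For part (3), we obtain the primitive
projector from an ideal of correspondences which is visibly stable under
transposition.

The functors and the form are those of \cite{R}. So are the generation
of $CH_0$ by generic points (Corollary~3.5 there), the idea of
evaluating a $G$-homomorphism at a generic point and descending the
result (Proposition~3.6), and the appeal to the Hodge--Riemann relations
(Proposition~3.21). The description of the functor by
$T\mapsto\Hom(T,M)$ appears in \cite[\S1.3]{R3}, and $CH_0$ is used
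together with Hecke algebras in the semi-simplicity criterion of
\cite{JR}. The two lemmas of \S\ref{birational} are essentially known:
see \cite[\S3.2]{R}, \cite[\S1]{Ka} and the birational motives of Kahn
and Sujatha \cite{KS}, whose origin is Bloch's use of the generic point
\cite{Bl}. Our contribution is the direct proof of irreducibility, the
construction of the projector, and the resulting arrangement of the
argument. No result of the papers just mentioned is assumed, apart from
the standard facts listed below.

\subsection{Notation, conventions and quoted results}\label{notation}
A {\sl variety} is smooth and projective over $k$, and we identify it
with its motive. A {\sl subvariety} is closed and irreducible, and may be
singular. Cycles have rational coefficients. The group of $d$-cycles on
$X$ modulo rational, resp.\ numerical, equivalence is $CH_d(X)$, resp.\
$B_d(X)$. Put $M(i)=M\otimes\LL^{\otimes i}$. Then
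$Y\times\PP^1=Y\oplus Y(1)$, and for irreducible $Y$
$$\Hom(Y(i),X(j))=B_{\dim Y+i-j}(Y\times X).$$
In particular, $M\mapsto M(1)$ is fully faithful. A morphism of
varieties $f$ is identified with its graph, and $\tr c$ is the transpose
of a correspondence $c$. One has $c\circ f=(f\times1)^*c$,
$c\circ\tr f=(f\times1)_*c$ and $f\circ c=(1\times f)_*c$, see
\cite[\S16.1]{Fu}.

A {\sl $G$-module} is a representation of $G$ over $\Q$. It is {\sl
admissible} if all vectors have open stabilizers and each open subgroup
has a finite-dimensional space of invariants. Let $N_jW$ be the sum of
the spaces $W^{U_K}$ over all $K$ of transcendence degree $j$ over $k$.
A module $W$ has {\sl level} $q$ if $N_qW=W$ and $N_{q-1}W=0$.

For $n<\infty$, the line $\Q(\chi)$ is spanned by symbols $[U]$, one for
each compact open subgroup of $G$, subject to $[U]=[U:U']\cdot[U']$ for
$U'\subset U$. It is oriented by $[U]>0$, and $G$ acts on it by
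conjugation. An admissible module is {\sl polarizable} if it has a
positive definite symmetric $G$-equivariant form with values in
$\Q(\chi)$.

We use Hironaka's resolution of singularities and of indeterminacies,
and the following facts.
\begin{itemize}
\item[(A)] Motives form a semi-simple abelian category with
finite-dimensional spaces of morphisms \cite{Ja}. In particular,
$\Hom(M,N)=0$ if and only if $\Hom(N,M)=0$, and a non-zero morphism to a
simple motive has a section.
\item[(B)] The functor $K\mapsto CH_0(X_K)$ commutes with directed unions
of fields. For irreducible $T$, restriction to the generic fibre
$CH_{\dim T}(T\times X)\to CH_0(X_{k(T)})$ is onto, and its kernel is
spanned by the subvarieties not dominating $T$. The map
$CH_0(X_K)\to CH_0(X_{K'})$ is onto if $K'/K$ is purely transcendental.
See \cite[Propositions 1.8 and 1.9]{Fu} and
\cite[Appendix to Lecture 1]{Bl}.
\item[(C)] On a connected complex projective manifold of dimension $2n$,
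a non-zero real class $\alpha$ of type $(n,n)$ annihilated by an ample
class satisfies $(-1)^n\alpha\cdot\alpha>0$ \cite[\S6.3]{Vo}. Numerical
and homological equivalence agree for cycles of dimension $0$ and $1$
on complex projective manifolds \cite{Li}.
\end{itemize}

\section{Preliminaries on primitive motives}\label{birational}
Call a motive $M$ {\sl birational} if $\Hom(Y(1),M)=0$ for every variety
$Y$. Then $\Hom(N(i),M)=0$ for every motive $N$ and every $i\ge1$.

\begin{lemma}\label{decomp}
\begin{enumerate}
\item A primitive $q$-motive $M$ is birational, and $\Hom(Y,M)=0$
whenever $\dim Y<q$.
\item A simple birational motive $M$ is a primitive $q$-motive, where
$q$ is the least dimension of an irreducible variety $X$ with
$\Hom(X,M)\neq0$.
\item Every motive is a finite sum $M=\bigoplus_{i\ge0}M_i(i)$ with all
$M_i$ birational. For two motives so decomposed,
$\Hom(M,N)=\bigoplus_i\Hom(M_i,N_i)$.
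\end{enumerate}
\end{lemma}
{\it Proof.} (1) By definition, $\Hom(Y,M)=\Hom(Y(1),M)=0$ if
$\dim Y<q$. Now let $Y$ be arbitrary and write $M=(X,\pi)$ with
$\dim X=q$. The space $\Hom(X,Y(1))$ is spanned by classes of
subvarieties $V\subset X\times Y$ of dimension $<q$. If
$(a,b):\widetilde V\to X\times Y$ is a desingularization of such a $V$,
then $[V]$ is the composition
$$X\stackrel{\tr a}{\longrightarrow}\widetilde V(1)
\stackrel{b}{\longrightarrow}Y(1).$$
By (A), $\Hom(M,\widetilde V(1))=0$. Hence $\Hom(M,Y(1))=0$, and $M$ is
birational by (A) again.

(2) By (A), $M$ is a summand of such an $X$ of dimension $q$. If
$\dim Y<q$, then $\Hom(Y\times\PP^1,M)=\Hom(Y,M)\oplus\Hom(Y(1),M)=0$.

(3) A simple motive which is not birational is a summand of some $Y(1)$,
so it is $M'(1)$ for a simple motive $M'$. This step can be repeated only
finitely often, because $\Hom(X,Y(i))=0$ for $i>\dim X$. The
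decomposition therefore exists by (A). Finally,
$\Hom(M_i(i),N_j(j))$ vanishes for $i>j$ since $N_j$ is birational, and
for $i<j$ by the symmetry in (A). \qed

\begin{lemma}\label{vertical}
Let $v:X\to M$ be a morphism from a variety to a birational motive, and
let $T$ be an irreducible variety. If a subvariety $V\subset T\times X$
of dimension $\dim T$ does not dominate $T$, then $v\circ[V]=0$.
\end{lemma}
{\it Proof.} Let $a:Z\to T$ be a desingularization of the image of $V$
in $T$, and put $r=\dim T-\dim Z\ge1$. Some subvariety
$V'\subset Z\times X$ maps birationally onto $V$. Then
$[V]=[V']\circ\tr a$, and $v\circ[V']\in\Hom(Z(r),M)=0$. \qed

\section{The functors ${\mathbb B}^{\bullet}$ and $\B^q$}\label{functors}
Throughout this section $M$ and $N$ are birational motives, unless
stated otherwise.

A {\sl model} is an irreducible variety $T$ with a chosen generic point
$\eta_T\in T(F)$, that is, with a $k$-embedding $k(T)\subset F$. Every
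model has dimension $\le n$, and every irreducible variety of dimension
$\le n$ can be made into a model. Write $T'\ge T$ if there is a morphism
$f:T'\to T$ with $f(\eta_{T'})=\eta_T$. Such an $f$ is unique and
surjective. By Hironaka, the models form a directed system, and every
finitely generated extension of $k$ in $F$ is the function field of a
model. Put
$$\B(M)=\varinjlim_T\Hom(T,M).$$

The transition maps $v\mapsto v\circ f$ are injective. Indeed, choose a
subvariety of $T'$ which is generically finite over $T$, of degree
$d>0$. Its image $s$ in $T\times T'$ satisfies $f\circ s=d\cdot{\rm id}_T$.
We may thus regard each $\Hom(T,M)$ as a subspace of $\B(M)$.

An element $\sigma\in G$ acts on $\B(M)$ by keeping the morphism
$v:T\to M$ and replacing $\eta_T$ with $\sigma\eta_T$. The subspace
$\Hom(T,M)$ is fixed by $U_{k(T)}$. So $\B$ is an additive functor to
$G$-modules with open stabilizers.

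\subsection{Evaluation on 0-cycles}
Let $X$ be a variety and $v:X\to M$ a morphism. For a model $T$ and
$c\in CH_{\dim T}(T\times X)$, let $c(\eta_T)\in CH_0(X_F)$ be the
restriction of $c$ to the generic fibre $X_{k(T)}$, extended to $F$. We
define $v_*:CH_0(X_F)\to\B(M)$ by
\begin{equation}\label{eval}
v_*\bigl(c(\eta_T)\bigr)=v\circ c\in\Hom(T,M).
\end{equation}
This is well defined. By (B) and Lemma~\ref{vertical}, $v\circ c$ depends
only on the restriction of $c$ to $X_{k(T)}$. The resulting maps
$CH_0(X_{k(T)})\to\Hom(T,M)$ commute with the transition maps, since
$c\circ f=(f\times1)^*c$, and $v_*$ is their direct limit. It is
$G$-equivariant by construction. We note two special cases of
(\ref{eval}).
\begin{itemize}
\item If $X$ is a model, then $v_*(\eta_X)=v$: take for $c$ the diagonal.
\item If $v$ has a section $s:M\to X$, then $v_*$ is surjective. Indeed,
$w\in\Hom(T,M)$ equals $v_*(c(\eta_T))$ for any cycle $c$ representing
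$s\circ w$.
\end{itemize}

\begin{lemma}\label{cyclic}
For any model $X$, the point $\eta_X$ generates the $G$-module
$CH_0(X_F)$.
\end{lemma}
{\it Proof.} Any two $k$-embeddings of $k(X)$ into $F$ differ by an
element of $G$, so the generic points in $X(F)$ form one orbit. For
$x\in X(F)$ let $Z_x\subset X$ be the closure of its image. It is enough
to show that a non-generic point $x$ is rationally equivalent to a
linear combination of points $y$ with $\dim Z_y>\dim Z_x$.

Let $K\subset F$ be the algebraic closure of the residue field $k(x)$.
Its transcendence degree over $k$ is $\dim Z_x<\dim X\le n$, so there is
an element $t\in F\setminus K$. Join $x$ to a point outside $(Z_x)_K$ by
an irreducible curve $C\subset X_K$ (any two points of $X_K$ lie on such
a curve, see \cite[\S6]{Mu}). If $y\in C(F)$ lies over the generic point
of $C$, then $Z_y$ contains the image of $C$ in $X$, so
$Z_y\supsetneq Z_x$.

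On the normalization of $C$ choose a point $\widetilde x$ over $x$. By
Riemann--Roch, there is a non-constant function $\varphi\in K(C)$ whose
polar divisor is $m\widetilde x$ for some $m>0$. The zeros of
$\varphi-t$ are not defined over $K$, so they lie over the generic point
of $C$. The sum of their images in $X(F)$, counted with multiplicity, is
rationally equivalent to $mx$. \qed

\begin{lemma}\label{descent}
For any model $T$ one has $\B(M)^{U_{k(T)}}=\Hom(T,M)$. For an arbitrary
intermediate field $K$, the space $\B(M)^{U_K}$ is the union of the
spaces $\Hom(T,M)$ with $k(T)\subset K$.
\end{lemma}
{\it Proof.} Let $X$ be a model and let $v\in\Hom(X,M)$ be fixed by
$U_K$. Choose a purely transcendental extension $K'$ of $K$ in $F$ over
which $\eta_X$ is algebraic. The $U_{K'}$-orbit of $\eta_X$ consists of
its conjugates $\eta_1,\dots,\eta_m$ over $K'$. Since $v$ is fixed by
$U_{K'}$, one has $v_*(\eta_j)=v$ for all $j$. Hence $v=v_*(z)$, where
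$z=\frac1m\sum_j\eta_j$.

The cycle $z$ is defined over $K'$. By (B), its class comes from
$CH_0(X_K)$, so it equals $c(\eta_T)$ for some model $T$ with
$k(T)\subset K$. If $K$ is the function field of a given model, we can
take $T$ to be that model. Now $v=v\circ c\in\Hom(T,M)$ by (\ref{eval}).
The opposite inclusions were noted above. \qed

\subsection{Irreducibility and fullness}
\begin{proposition}\label{irreducible}
Let $M$ be a simple primitive $q$-motive. If $q>n$, then $\B(M)=0$. If
$q\le n$, then $\B(M)$ is irreducible, admissible and of level $q$.
\end{proposition}
{\it Proof.} By Lemma~\ref{decomp}, the least dimension of an
irreducible variety $T$ with $\Hom(T,M)\ne0$ is $q$. So $\B(M)\neq0$
exactly when $q\le n$. Assume this.

A non-zero vector $v\in\B(M)$ is a non-zero morphism $T\to M$ from some
model. It has a section by (A), so $v_*:CH_0(T_F)\to\B(M)$ is
surjective. By Lemma~\ref{cyclic}, $v=v_*(\eta_T)$ generates $\B(M)$.
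Thus $\B(M)$ is irreducible.

Every open subgroup contains some $U_{k(T)}$, so $\B(M)$ is admissible
by Lemma~\ref{descent} and (A). The same lemma shows that
$N_{q-1}\B(M)=0$ and that the submodule $N_q\B(M)$ is non-zero. The
latter is therefore all of $\B(M)$. \qed

\begin{proposition}\label{full}
Let $M$ be a simple primitive $q$-motive with $q\le n$. Then
$\Hom(M,N)\to\Hom_G(\B(M),\B(N))$ is bijective for every birational
motive $N$.
\end{proposition}
{\it Proof.} Choose a model $X$, a non-zero morphism $p:X\to M$ and a
section $s$ of $p$. If $g:M\to N$ satisfies $\B(g)=0$, then
$g\circ p=\B(g)(p)=0$, so $g=0$.

Let $\psi:\B(M)\to\B(N)$ be a $G$-homomorphism. The vector $u=\psi(p)$
is fixed by $U_{k(X)}$, so it is a morphism $u:X\to N$ by
Lemma~\ref{descent}. The $G$-homomorphisms $\psi\circ p_*$ and $u_*$
agree at $\eta_X$, so they are equal by Lemma~\ref{cyclic}. Given
$w\in\Hom(T,M)$, let $c$ be a cycle representing $s\circ w$. Then
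$$\psi(w)=\psi\bigl(p_*(c(\eta_T))\bigr)=u_*(c(\eta_T))=u\circ s\circ w.$$
Thus $\psi=\B(u\circ s)$. \qed

\medskip
{\it Proof of Theorem~\ref{main}, parts {\rm(1)} and {\rm(2)}.} Let
$\B^q$ be the restriction of $\B$ to primitive $q$-motives. Such a motive
is a finite sum of simple primitive $q$-motives, so (2) follows from
Propositions~\ref{irreducible} and~\ref{full}.

Let $n=\infty$. By Lemma~\ref{decomp}(2), the two propositions now apply
to every simple birational motive. So $\B$ embeds the birational motives
fully faithfully into the semi-simple admissible modules of finite
length. For an arbitrary motive $M=\bigoplus_iM_i(i)$, let
${\mathbb B}^{\bullet}(M)$ be the graded module with $\B(M_i)$ in degree
$i$. By Lemma~\ref{decomp}(3), this is a fully faithful functor.
Decomposing each $M_i$ into simple summands gives the remaining
assertions of (1). \qed

\medskip
{\sc Remark.} In \cite[\S3.2]{R} the part of degree $i$ is defined as
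$\varinjlim\Hom(T^{\rm prim}(i),M)$, where $T^{\rm prim}$ is the summand
$T_0$ of Lemma~\ref{decomp}(3). Since $\Hom(T_0(i),M)=\Hom(T,M_i)$, our
functors are the same as the ones there.

\section{The primitive projector and the polarization}
In this section $n<\infty$ and $X$ is an irreducible variety of
dimension $n$.

\begin{lemma}\label{projector}
The maximal primitive $n$-submotive of $X$ is $(X,e)$ for a projector
$e$ with $\tr e=e$.
\end{lemma}
{\it Proof.} Let $J\subset\End(X)$ be the span of all compositions
$X\to Y\times\PP^1\to X$ with $Y$ irreducible of dimension $n-1$. It is a
two-sided ideal in a semi-simple algebra, so $J=(1-e)\End(X)$ for a
central idempotent $e$. Since $\dim(Y\times\PP^1)=\dim X$, the transpose
of such a composition is again one. Hence transposition preserves $J$
and fixes its unit $1-e$.

Let $S=(X,\pi)$ be a simple summand of $X$. If $S$ is a primitive
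$n$-motive, then $\pi J=0$, so $\pi e=\pi$. Otherwise $S$ is a summand of
$Y\times\PP^1$ for some irreducible $Y$ of dimension $<n$. Multiplying
$Y$ by a projective space, we may assume that $\dim Y=n-1$. Then
$\pi\in J$, so $\pi e=0$. Thus $(X,e)$ is the sum of the simple primitive
$n$-submotives of $X$. \qed

\medskip
The projector $e$ is the one denoted by $\Delta_{k(X)}$ in \cite{R}. Put
$M=(X,e)$. The models $T$ of dimension $n$ are cofinal among all models.
For such a $T$ the group $U_{k(T)}$ is compact and open, and
$\Hom(T,M)=e\circ B_n(T\times X)$ consists of cycles of middle
dimension. Using their intersection number, put
$$\langle\alpha,\beta\rangle=(\alpha\cdot\beta)\,[U_{k(T)}]\in\Q(\chi),
\qquad\alpha,\beta\in\Hom(T,M).$$

\begin{proposition}\label{form}
This defines a non-degenerate symmetric $G$-equivariant form on $\B(M)$.
Under the assumption of Theorem~\ref{main}{\rm(3)} on $(n-1)$-cycles,
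$(-1)^n\langle\alpha,\alpha\rangle>0$ for all $\alpha\ne0$.
\end{proposition}
{\it Proof.} Pulling back along a morphism of models $T'\to T$ of degree
$d$ multiplies intersection numbers by $d$, while
$[U_{k(T)}]=d\,[U_{k(T')}]$. So the form is well defined, and it is
clearly symmetric. Replacing $\eta_T$ with $\sigma\eta_T$ leaves
$\alpha\cdot\beta$ unchanged and conjugates $U_{k(T)}$ by $\sigma$, so
the form is equivariant.

Let $0\neq\alpha\in\Hom(T,M)$. By the definition of numerical
equivalence, $\alpha\cdot\beta\ne0$ for some $\beta\in B_n(T\times X)$.
The projection formula and Lemma~\ref{projector} give
$$\alpha\cdot(e\circ\beta)=(\tr e\circ\alpha)\cdot\beta
=\alpha\cdot\beta\neq0.$$
So the form is non-degenerate.

Choose smooth hyperplane sections $i:D\hookrightarrow T$ and
$j:E\hookrightarrow X$. By Lemma~\ref{decomp}(1),
$\Hom(D,M)=\Hom(E,M)=0$. Hence
$$(i\times1)^*\alpha=\alpha\circ i=0,\qquad
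(j\times1)^*\,\tr\alpha=\tr\alpha\circ j=\tr\alpha\circ e\circ j=0.$$
It follows that the $(n-1)$-cycle $\alpha\cdot h$ is numerically
trivial, where $h=[D\times X]+[T\times E]$ is an ample class on
$T\times X$.

The varieties $T,X,D,E$ and a cycle representing $\alpha$ are defined
over a countable algebraically closed subfield of $k$, which embeds into
${\mathbb C}$. Numerical triviality is unaffected by an extension of
algebraically closed fields, since a test cycle can be spread out and
specialized. We may therefore work over ${\mathbb C}$. By assumption,
$\alpha\cdot h$ is then homologically trivial. The cohomology class of
the cycle representing $\alpha$ is non-zero, because
$\alpha\cdot\beta\ne0$. So $(-1)^n\alpha\cdot\alpha>0$ by (C). \qed

\medskip
{\it Proof of Theorem~\ref{main}, part {\rm(3)}.} The assertions about
the form are Proposition~\ref{form}, and the assumption holds for
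$n\le2$ by (C). By Lemma~\ref{decomp}(2), a simple primitive $n$-motive
is a summand of $(X,e)$ for some irreducible $X$ of dimension $n$. Under
the assumption, its module is polarized by the restriction of
$(-1)^n\langle\ ,\ \rangle$. Orthogonal sums of such forms polarize the
modules of all primitive $n$-motives. \qed

\end{document}
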